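# Sharp quantitative unique continuation for the fractional discrete Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Bertolin, Roncal and Rüland proved a boundary–bulk inequality for the discrete half-Laplacian on $h\mathbb Z^d$ with a remainder $e^{-c/h}$. They deduced logarithmic stability with an unspecified exponent. We prove the boundary–bulk inequality for every $s\in(0,1)$, with bounded potentials and $L^2$ Cauchy data. We show that the optimal remainder at radius $r$ lies between $(cr)^{2/h}$ and $(Cr)^{2/h}$. We then prove global unique continuation under an $H^\sigma$ bound with modulus $(h+1/|\log\varepsilon|)^\sigma$, and show that this modulus is sharp. A mesh-uniform stability estimate for the discrete fractional Calderón problem follows.

## 1. Introduction

### Notation

Let $d\ge1$, $0<s<1$, $a=1-2s$, $0<h\le1$ and $\Lambda=h\mathbb Z^d$. Lattice functions are real valued. Let $D=(D_1,\dots,D_d)$ be the forward difference quotients, and put $A=\sum D_i^*D_i=-\Delta_h$. For $X\subset\mathbb R^d$ set
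$$\|u\|_X^2=h^d\sum_{x\in X\cap\Lambda}u(x)^2,\qquad \|u\|=\|u\|_{\mathbb R^d},\qquad \|u\|_{H^\sigma}=\|(1+A)^{\sigma/2}u\|.$$
With $Q_r=[-r,r]^d$, define
$$\mathcal B=t^{-a}\partial_t\,t^a\partial_t,\qquad L=\mathcal B-A,\qquad \|U\|_{a,r}^2=\int_0^r\|U(\cdot,t)\|_{Q_r}^2\,t^a\,dt .$$
We write $\|U\|_a$ when $r=\infty$.

Call $U(x,t)$ *admissible* if, for each $x$, both $U$ and $t^a\partial_tU$ are locally absolutely continuous up to $t=0$, and $\mathcal BU$ is bounded. Weak solutions of $LU=VU$ with bounded $V$ are admissible on bounded intervals, since the equation is a system of ODEs. The *Cauchy data* of $U$ are
$$f=U(\cdot,0),\qquad g=\lim_{t\to0}t^a\partial_tU .$$

The Caffarelli–Silvestre extension of $u\in\ell^2(\Lambda)$ is
$$U(\cdot,t)=\Phi(t\sqrt A)u,\qquad \Phi(z)=2^{1-s}\Gamma(s)^{-1}z^sK_s(z).$$
Here $\Phi(0)=1$ and $0<\Phi\le1$ on $[0,\infty)$. The extension solves $LU=0$ with $f=u$ and $g=-c(s)A^su$, where $c(s)>0$ [ST, CRSTV].

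Constants $c,C>0$ never depend on $h$.

### Previous results

On the lattice, $u=A^su=0$ on a bounded set does not force $u=0$ [FRR, Theorem 2]. The best quantitative substitutes that I know are the following. Both are restricted to $s=1/2$.

* **[FRR, Theorem 5].** A solution of $LU=VU$ is bounded on some small half-ball by $C\max(M,\varepsilon)^{1-\alpha}\varepsilon^\alpha+Ce^{-c/h}M$, for some $\alpha\in(0,1)$. Here $M$ is its $L^2$ norm on the unit half-ball and $\varepsilon$ is the $H^1\times L^2$ norm of its Cauchy data. No quantitative lower bound for the remainder is given.
* **[FRR, Theorem 6].** Suppose $u$ is compactly supported away from $\Omega$, $\|u\|_{H^1}=1$ and $\varepsilon=\|A^{1/2}u\|_\Omega$. Under a condition coupling $h$ and $\varepsilon$, the norm $\|u\|$ is at most $C|\log\varepsilon|^{-\nu}$ plus a mesh term, for an unspecified $\nu\in(0,1)$.

We read the second result with the $H^1$ norm above. The centred differences written in [FRR] do not detect the oscillation $(-1)^{x_1/h}$.

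Later work treats qualitative questions [BS], finite Cayley graphs [CG] and local operators [TP].

In the continuum, boundary–bulk inequalities are proved in [JL] for $s=1/2$ and in [RS1] for all $s$. Logarithmic stability with an unspecified exponent is proved in [RS1], and a logarithm is necessary [RS2]. Exponent one is known for one-dimensional operators such as the Hilbert transform (see [GR]) and for the Cauchy problem for Laplace's equation [P].

### New results

**Theorem 1 (boundary–bulk inequality).**

(a) Let $\alpha\in(0,1)$ and let $V$ be bounded. There are constants $C_0(d)$, $r_0(d,s,\alpha)>0$ and $C(d,s,\alpha,\|V\|_\infty)$ with the following property. Let $U$ be admissible on $(Q_1\cap\Lambda)\times[0,1]$, and let $LU=VU$ at every site whose neighbours all lie in $Q_1$. Put $M=\|U\|_{a,1}$ and $\varepsilon=\|f\|_{Q_1}+\|g\|_{Q_1}$. Then
$$\|U\|_{a,r}\le C\varepsilon^\alpha M^{1-\alpha}+C\,(C_0r)^{2/h}M\qquad(h\le r\le r_0).$$

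(b) There are $c,r_1>0$, depending only on $d$ and $s$, with the following property. For $h\le r\le r_1$ there is a bounded $u$, with $u=A^su=0$ on $\{|x_1|\le1\}$, whose bounded extension satisfies
$$\|U\|_{a,r}\ge(cr)^{2/h}\|U\|_{a,1}>0.$$

For $s=1/2$, part (a) implies [FRR, Theorem 5]: rescale so that the cylinder fits in the half-ball, and fix $r<1/C_0$.

**Theorem 2 (global unique continuation).** Let $\sigma>0$. Let $W,\Omega\subset\mathbb R^d$ be nonempty open sets with $W$ bounded. For $0\le\varepsilon\le1/2$ put
$$\omega_h(\varepsilon)=h+\frac1{\log(1/\varepsilon)} .$$

(a) There is $C=C(d,s,\sigma,W,\Omega)$ such that
$$\|u\|_{H^\sigma}\le1,\qquad \|u\|_\Omega+\|A^su\|_\Omega\le\varepsilon\tag{1}$$
implies $\|u\|_W\le C\,\omega_h(\varepsilon)^\sigma$.

(b) Suppose $W\not\subset\overline\Omega$. There is $c>0$ such that, for $e^{-c/h}\le\varepsilon\le1/2$, some $u$ supported in $W\setminus\Omega$ satisfies (1) and $\|u\|_W\ge c\,\omega_h(\varepsilon)^\sigma$. If $W\setminus\Omega$ contains more lattice points than $\Omega$, this holds for all $\varepsilon\in[0,1/2]$.

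(c) Part (a) and the first assertion of (b) hold for $(-\Delta)^s$ on $\mathbb R^d$, with $h=0$.

Part (a) needs no support condition and no relation between $h$ and $\varepsilon$. For $\sigma=1$ it replaces the exponent $\nu$ of [FRR] by the optimal exponent $1$. To my knowledge, the exponent in (c) is also new when $d\ge2$ and $s\ne1/2$.

**Corollary 3.** Let $W,\Omega$ be as in Theorem 2 and disjoint. There are $c,C>0$ such that every $u\neq0$ supported in $W$ with $F:=\|u\|_{H^1}/\|u\|\le c/h$ satisfies
$$\|A^su\|_\Omega\ge e^{-CF}\|u\|.$$

So unique continuation holds with no remainder up to a fixed fraction of the highest lattice frequency. The next result is a nonlinear estimate of the kind hoped for in [FRR, §1.3].

**Corollary 4 (Calderón problem, one measurement).** Let $\mathcal O$ be bounded and open, let $K\subset\mathcal O$ be compact, and let $\Omega\subset\mathbb R^d\setminus\overline{\mathcal O}$ be open and nonempty. Fix $0\le\psi\in C_c^\infty(\mathbb R^d\setminus\overline{\mathcal O})$ with $\psi\ne0$. Let $q_1,q_2\ge0$ satisfy $\|q_j\|_{W^{1,\infty}(\mathbb R^d)}\le B$. Let $u_j$ solve $(A^s+q_j)u_j=0$ on $\mathcal O\cap\Lambda$, with $u_j=\psi$ elsewhere. If $\|A^s(u_1-u_2)\|_\Omega\le\varepsilon\le1/2$, then
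$$\|q_1-q_2\|_K\le C\,\omega_h(\varepsilon)^{s/3},$$
where $C=C(d,s,\mathcal O,K,\Omega,\psi,B)$.

I do not claim that the exponent $s/3$ is optimal.

## 2. A Carleman estimate for every $s$

Put
$$\phi(x,t)=-|x|^2-\frac{t^{1-s}}{1-s}.$$
Weights that are concave in $x$ and convex in $t$ come from [JL, RS1, FRR]. The tangential commutator identity below appears in [FV, FRR]. The power $1-s$ is chosen so that Hardy's inequality controls the singular terms for every $s$.

**Lemma 5.** There are $T\in(0,1/2]$ and $C$, depending only on $d$ and $s$, such that
$$\tau^{3/2}\|e^{\tau\phi}Y\|_a\le C\|e^{\tau\phi}LY\|_a\qquad(1\le\tau\le1/h)$$
for every admissible $Y$ supported in $Q_1\times[0,T]$ with zero Cauchy data.

*Proof.* In this proof, unmarked norms and integrals are over $\Lambda\times(0,\infty)$ without the weight $t^a$. Primes denote $\partial_t$. Set
$$v=t^{a/2}e^{\tau\phi}Y,\qquad p=\tau t^{-s},\qquad \gamma=(\tfrac14-s^2)t^{-2}.$$
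Then $t^{a/2}e^{\tau\phi}LY=(S+R)v$, where $S=S_t+S_x$, $R=R_t+R_x$ and
$$S_t=\partial_t^2+p^2+\gamma,\qquad R_t=2p\,\partial_t+p'.$$
The operators $S_x$ and $R_x$ are the symmetric and antisymmetric parts of $h^{-2}\sum_i(B_i-2)$, where
$$B_iv=e^{\tau h^2}\big(e^{2\tau hx_i}v_i^++e^{-2\tau hx_i}v_i^-\big),\qquad v_i^\pm=v(\cdot\pm he_i).$$

Since $\mathcal BY$ is bounded and the data vanish, $\partial_t^kY=O(t^{2-k})$ for $k\le2$. Hence $\partial_t^kv=O(t^{5/2-s-k})$. All integrals below therefore converge, and all boundary terms at $t=0$ vanish, being $O(t^{3-3s})$. In particular
$$\langle S_tv,R_xv\rangle=\langle S_xv,R_tv\rangle=0,$$
because $S_x$ and $R_x$ do not depend on $t$.

*Normal part.* Integration by parts gives
$$2\langle S_tv,R_tv\rangle=\int-4p'v'^2+(p'''-4p^2p'-2p\gamma')v^2 .$$
Hardy's inequality gives $\int t^{-1-s}v'^2\ge\frac{(s+2)^2}4\int t^{-3-s}v^2$. The resulting coefficient of $\tau t^{-3-s}v^2$ is
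$$s(s+2)^2-s(s+1)(s+2)+1-4s^2=(1-s)(1+3s)>0.$$
Also $-4p^2p'=4s\tau^3t^{-1-3s}$. Thus
$$2\langle S_tv,R_tv\rangle\ge c\,\mathcal E,\qquad \mathcal E:=\int(\tau^3t^{-1-3s}+\tau t^{-3-s})v^2.\tag{2}$$

*Tangential part.* For $i\ne j$, the operator $B_i$ commutes with $B_j$ and $B_j^*$. Expanding the squares gives
$$\begin{aligned}2\langle S_xv,R_xv\rangle&=\frac1{2h^4}\sum_i\big(\|B_iv\|^2-\|B_i^*v\|^2\big)\\&=-\frac{\sinh(2\tau h^2)}{h^4}\sum_i\int 4\sinh^2(2\tau hx_i)\,v^2+(v_i^+-v_i^-)^2\\&\ge-C\tau^3\|v\|^2-C\tau\|Dv\|^2 .\end{aligned}$$
The last step uses $\tau h\le1$.

The coefficients of $S_x+A$ are $h^{-2}\big(\cosh(2\tau h(x_i\pm h/2))-1\big)=O(\tau^2)$. Computing $-\langle Sv,v\rangle$ therefore yields
$$\|Dv\|^2\le\|Sv\|\|v\|+C\int(\tau^2t^{-2s}+t^{-2})v^2 .$$
Consequently
$$2\langle S_xv,R_xv\rangle\ge-\|Sv\|^2-C\int(\tau^3t^{-2s}+\tau t^{-2})v^2\ge-\|Sv\|^2-CT^{1+s}\mathcal E .$$
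Together with (2), this gives $\|(S+R)v\|^2\ge(c-CT^{1+s})\mathcal E$. Take $T$ small and use $\mathcal E\ge\tau^3\|v\|^2$. ∎

Fix a smooth $\chi_0(t)$ that equals $1$ on $[0,T/2]$ and is supported in $[0,T)$.

We also need an energy identity. Let $Z$ be admissible with data $f,g$. Let $\eta$ be Lipschitz in $t$, with $\eta Z$ compactly supported. Integration and summation by parts give
$$\begin{aligned}\|\partial_t(\eta Z)\|_a^2+\|D(\eta Z)\|_a^2={}&-\langle LZ,\eta^2Z\rangle_a-\langle g,\eta(\cdot,0)^2f\rangle\\&+\|Z\partial_t\eta\|_a^2+\sum_i\langle(D_i\eta)^2Z,Z_i^+\rangle_a .\end{aligned}\tag{3}$$

**Lemma 6.** There are $\tau_0,b,C$, depending only on $d$ and $s$, with the following property. Let $Z$ be admissible and supported in $Q_{1/2}\times[0,T]$, and put $\varepsilon=\|f\|+\|g\|$. Then
$$\|e^{\tau\phi}Z\|_a\le C\tau^{-1}\|e^{\tau\phi}LZ\|_a+C\tau^b\varepsilon\qquad(\tau_0\le\tau\le1/h).$$

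*Proof.* Put $\lambda=\tau^{1/(1-s)}$ and $\eta(x,t)=e^{\tau\phi(x,t+1/\lambda)}$. Then $ce^{\tau\phi}\le\eta\le e^{\tau\phi}\le1$, and $|\partial_t\eta|+|D\eta|\le C\lambda\eta$ for $x\in Q_1$. So (3) gives
$$\|e^{\tau\phi}DZ\|_a\le C\big(\|e^{\tau\phi}LZ\|_a+\lambda\|e^{\tau\phi}Z\|_a+\varepsilon\big).\tag{4}$$

Let $\delta=1/(\tau\lambda)$ and $k=\lceil\delta/h\rceil$. Let $\Pi$ be the Fejér average with symbol
$$\prod_i\frac{\sin^2(kh\xi_i/2)}{k^2\sin^2(h\xi_i/2)} .$$
It is convolution with a probability measure on $\Lambda\cap Q_\delta$, and $\|A\Pi\|\le4d\delta^{-2}$.

On $Q_1$ the weight $e^{\tau\phi}$ changes by a bounded factor over distances $O(\delta)$. Write $Z-\Pi Z$ as an average of telescoping sums of differences. By (4),
$$\|e^{\tau\phi}(Z-\Pi Z)\|_a\le C\delta\|e^{\tau\phi}DZ\|_a\le\frac C\tau\big(\|e^{\tau\phi}LZ\|_a+\|e^{\tau\phi}Z\|_a+\varepsilon\big).\tag{5}$$

The function
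$$Y=\Pi Z-\chi_0(t)\Big(\Pi f+\frac{t^{2s}}{2s}\Pi g\Big)$$
has zero Cauchy data. Since $\mathcal B1=\mathcal Bt^{2s}=0$, it is admissible, and $\|LY-\Pi LZ\|_a\le C\delta^{-2}\varepsilon$. Lemma 5 gives
$$\|e^{\tau\phi}\Pi Z\|_a\le C\tau^{-3/2}\|e^{\tau\phi}LZ\|_a+C\delta^{-2}\varepsilon .$$
Add (5) and absorb the term $C\tau^{-1}\|e^{\tau\phi}Z\|_a$. The lemma follows with $b=2+2/(1-s)$. ∎

## 3. Proof of Theorem 1

Define
$$\mathcal IF(t)=\int_0^t\rho^{-a}\int_0^\rho y^aF(y)\,dy\,d\rho .$$
Every admissible $U$ satisfies
$$U=f+\frac{t^{2s}}{2s}g+\mathcal I\mathcal BU.\tag{6}$$
Moreover $\mathcal I^k1=c_kt^{2k}$, where
$$c_k=\frac1{4^kk!\,(1-s)_k},\qquad \frac1{4^k(k!)^2}\le c_k\le\frac{C4^k}{(2k)!}.\tag{7}$$
Here $(\cdot)_k$ is the rising factorial.

### Part (a)

We may assume $M>0$. We may also assume that $h$ is small in terms of $d,s,\|V\|_\infty$, since otherwise $(C_0r)^{2/h}$ is bounded below and the claim is trivial. Take $r_0\le\min(1/6,T/2)$.

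*Step 1: the Carleman bound.* Let $\chi=\chi_1(x)\chi_0(t)$, where $\chi_1$ is smooth, equals $1$ on $Q_{1/3}$ and is supported in $Q_{1/2}$. Then
$$L(\chi U)=V\chi U+[L,\chi]U .$$
The commutator is supported where $|x|\ge1/4$ or $t\ge T/2$. There $\phi\le-\kappa$, for some $\kappa=\kappa(d,s)>0$.

Apply (3) to $U$, with a cutoff $\eta$ that equals $1$ on $Q_{3/4}\times[0,1/2]$ and is supported in $Q_{7/8}\times[0,1)$. This gives $\|[L,\chi]U\|_a\le C(M+\varepsilon)$.

Now apply Lemma 6 to $\chi U$. For $\tau\ge\tau_1(d,s,\|V\|_\infty)$ the potential term is absorbed. With $\vartheta(r)=dr^2+r^{1-s}/(1-s)$ we obtain
$$\|U\|_{a,r}\le Ce^{\tau\vartheta(r)}\big(e^{-\kappa\tau}M+\tau^b\varepsilon\big)\qquad(\tau_1\le\tau\le1/h).\tag{8}$$

*Step 2: a bound for very small data.* Let $n=\lfloor1/h\rfloor$, $y_j(t)=\|U(\cdot,t)\|_{Q_{jh}}$ and $H=5dh^{-2}$. Since $h$ is small, $H\ge4dh^{-2}+\|V\|_\infty$. By (6),
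$$y_j\le C\varepsilon+H\,\mathcal Iy_{j+1}\qquad(j<n).$$
By Cauchy–Schwarz, $\mathcal Iy_n\le CM$ on $[0,1]$.

Iterate $m=n-\lfloor r/h\rfloor$ times and use (7). For $t\le r$,
$$\|U(\cdot,t)\|_{Q_r}\le C\varepsilon\cosh(2\sqrt Hr)+CHM\frac{(2\sqrt Hr)^{2m-2}}{(2m-2)!}.$$
Since $h\le r\le1/6$, we have $1/h\le2(1-3r)/h\le2m-2\le2/h$. Using $k!\ge(k/e)^k$, the last term is at most
$$CMh^{-2}(5e\sqrt d)^{2/h}\,r^{2(1-3r)/h}.$$
Finally $h^{-2}\le e^{2/h}$ and $r^{-6r}\le e^3$. Hence, with $C_0=C_0(d)$,
$$\|U\|_{a,r}\le Ce^{5\sqrt d\,r/h}\varepsilon+C(C_0r)^{2/h}M.\tag{9}$$

*Step 3: conclusion.* Shrink $r_0$ so that $\vartheta(r_0)$ and $5\sqrt d\,r_0$ are at most $\kappa(1-\alpha)/2$. If $\varepsilon=0$, then (9) is the claim. Otherwise put $\ell=\log(M/\varepsilon)$, so that $\varepsilon^\alpha M^{1-\alpha}=e^{(1-\alpha)\ell}\varepsilon$.

* If $\ell\le\kappa\tau_1$, then $\|U\|_{a,r}\le M\le C\varepsilon^\alpha M^{1-\alpha}$.
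* If $\kappa\tau_1<\ell\le\kappa/h$, use (8) with $\tau=\ell/\kappa$. It gives $C(1+\ell)^be^{(1-\alpha)\ell/2}\varepsilon\le Ce^{(1-\alpha)\ell}\varepsilon$.
* If $\ell>\kappa/h$, use (9) and $e^{5\sqrt d\,r/h}\le e^{(1-\alpha)\ell}$. ∎

### Part (b)

First let $d=1$, and write $u_j=u(hj)$. By [CRSTV, Theorem 1.1], $(A^su)_j=\sum_{i\ne j}(u_j-u_i)\mathcal K(j-i)$, where $\mathcal K(i)$ is a positive multiple of
$$\frac{\Gamma(|i|-s)\Gamma(1+2s)}{\Gamma(|i|+1+s)}=\int_0^1y^{|i|-1}\,d\mu(y),\qquad d\mu=y^{-s}(1-y)^{2s}dy .$$

Let $n=\lfloor1/h\rfloor+1$. The Jacobi polynomial
$$P(y)={}_2F_1(1-2n,\,2n+s;\,1-s;\,y)=\sum_{k=0}^{2n-1}p_ky^k$$
is $\mu$-orthogonal to all polynomials of degree at most $2n-2$. Its coefficients satisfy $p_0=1$ and
$$|p_k|=\binom{2n-1}k\frac{(2n+s)_k}{(1-s)_k}\le C^n .$$

Set $u_{n+k}=p_k$ for $0\le k\le 2n-1$, and $u_j=0$ otherwise. For $|j|<n$ we have $u_j=0$, and $(A^su)_j$ is a multiple of $\int y^{n-1-j}P\,d\mu=0$. Since $0<\Phi\le1$, the extension satisfies $|U|\le(\sum p_k^2)^{1/2}\le C^n$.

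Iterating (6) in $\ell^2$ gives
$$U=\sum_{k\ge0}c_kt^{2k}A^ku+\frac1{2s}\sum_{k\ge0}c_k't^{2k+2s}A^kg,\qquad 0<c_k'\le c_k .$$
At $x=0$ this series has three properties.

* The terms with $k<n$ vanish, because $u_j=g_j=0$ for $|j|<n$.
* The coefficient of $t^{2n}$ has modulus $c_nh^{-2n}\ge(2nh)^{-2n}\ge16^{-n}$.
* The moduli of all the coefficients sum to at most $C^n$, by (7) and $\|A\|\le4h^{-2}$.

In particular, the terms with exponent at least $4n$ contribute at most $C^nr^{4n}$ on $(0,r)$.

The remaining exponents other than $2n$ are $2n+2j$ for $1\le j<n$, and $2n+2j+2s$ for $0\le j<n$. Call them $\lambda_i$. By the Müntz distance formula [BE, §4.2], the distance in $L^2((0,r),t^adt)$ from $t^{2n}$ to the span of the $t^{\lambda_i}$ is
$$\frac{r^{2n+1-s}}{\sqrt{4n+1+a}}\prod_i\frac{\lambda_i-2n}{\lambda_i+2n+1+a}\ \ge\ r^{2n+1-s}\,\frac{2s\,((n-1)!)^2}{(8n)^{2n}}\ \ge\ c^nr^{2n+1-s}.$$
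Hence, if $r_1$ is small,
$$\|U(0,\cdot)\|_{L^2((0,r),t^adt)}\ge r^{1-s}\big(c^nr^{2n}-C^nr^{4n}\big)\ge\tfrac12c^nr^{2n+1}.$$

For general $d$, regard $u$ and $U$ as functions of $(x_1,t)$. The heat semigroup factorises over the coordinates, so $A^su$ and the extension are unchanged. Thus
$$\|U\|_{a,1}\le C^n,\qquad \|U\|_{a,r}\ge\tfrac12h^{d/2}c^nr^{2n+1}.$$
Since $r^{2n+1}\ge h^3r^{2/h}$, $n\le2/h$ and $h\ge e^{-1/h}$, the claim follows. ∎

## 4. Proof of Theorem 2(a)

The proofs in [RS1, FRR] carry smallness back to the boundary along a chain of shrinking balls, and this loses the exponent. We instead stay at a fixed height and recover $u$ from the Taylor coefficients of $U$ there.

The first lemma passes from lattice points to open sets. Lagrange interpolation was used for a similar purpose in [GM].

**Lemma 7.** Let $G\subset\mathbb C^{d+1}$ be a connected open set containing a real box $X\times I$ with nonempty interior. Let $K\subset G$ be compact. There are $c,C>0$ with the following property. Suppose $F$ is holomorphic on $G$, $|F|\le1$, $0\le\ell\le1/h$, and
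$$\int_I h^d\sum_{x\in X\cap\Lambda}|F(x,t)|^2\,dt\le e^{-2\ell}.$$
Then $\sup_K|F|\le Ce^{-c\ell}$.

*Proof.* Let $(x_0,t_0)$ be the centre of the box. Choose a polydisc in $G$ with this centre and radius $\rho_0$, whose real points lie in the box. Let $\mathcal D$ be the concentric closed polydisc of radius $2\rho\le\rho_0/2$.

For an integer $1\le N\le\rho/h$, put $\mu=h\lfloor\rho/(Nh)\rfloor\in[\rho/(2N),\rho/N]$. Let $x'$ be a lattice point nearest to $x_0$. The set
$$\big((x'+[0,N\mu)^d)\cap\Lambda\big)\times[t_0,t_0+N\mu)\subset\mathcal D$$
is a disjoint union of translates of the grid $\mu\{0,\dots,N-1\}^{d+1}$. They are indexed by a cell of measure $\mu^{d+1}$. So on one of these grids $|F|\le\mu^{-(d+1)/2}e^{-\ell}$.

Let $P$ be the Taylor polynomial of $F$ at $(x_0,t_0)$ of total degree less than $N$. Cauchy's estimates give $|F-P|\le2(2\rho/\rho_0)^N$ on $\mathcal D$.

In each variable, the moduli of the Lagrange basis polynomials of the grid sum on $\mathcal D$ to at most
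$$\sum_{j=0}^{N-1}\frac{(4\rho/\mu)^{N-1}}{j!\,(N-1-j)!}\le(16e)^N .$$
Interpolating $P$ on the grid gives
$$\sup_{\mathcal D}|F|\le(16e)^{(d+1)N}\big(\mu^{-(d+1)/2}e^{-\ell}+4(2\rho/\rho_0)^N\big).$$

Fix $\rho$ so that $(16e)^{d+1}2\rho/\rho_0\le1/e$. The right side is then at most $C^Ne^{-\ell}+4e^{-N}$. Taking $N=\lfloor c'\ell\rfloor$ with $c'$ small gives $\sup_{\mathcal D}|F|\le Ce^{-c\ell}$. This bound is trivial if $N=0$.

Hadamard's three circles theorem, applied on complex lines along finitely many fixed chains of balls in $G$, carries the bound to $K$ with a smaller $c$. ∎

For $F$ smooth near $t=1$, define
$$\mathcal R_NF=\frac1N\sum_{n=N}^{2N-1}\sum_{k=0}^n\frac{(-1)^k}{k!}F^{(k)}(1).$$
This is a de la Vallée Poussin mean of the Taylor series at $1$, evaluated at $0$. We combine it with Richardson extrapolation.

**Lemma 8.** There are real numbers $b_0,\dots,b_J$ and a constant $C$, depending only on $s$ and $\sigma$, such that for all $m\ge0$ and all integers $N\ge\sigma$,
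$$\Big|1-\mathcal R_N\Big[t\mapsto\sum_jb_j\Phi(2^jtm)\Big]\Big|\le C(m/N)^\sigma .$$

*Proof.* We use the classical formulas $(z^sK_s)'=-z^sK_{1-s}$ and
$$K_{1-s}(z)=c\,z^{1-s}\int_1^\infty e^{-zy}(y^2-1)^{1/2-s}dy .$$
Integrating $-\Phi'$ from $z$ to $\infty$ gives
$$\Phi(z)=\int_1^\infty E(zy)\,w(y)\,dy,\qquad E(p)=(1+p)e^{-p},\tag{10}$$
where $w(y)=c\,y^{-1-2s}(1-y^{-2})^{1/2-s}\mathbf 1_{y>1}$. Since $\Phi(0)=1$, the function $w$ is a probability density.

Choose an integer $J\ge\sigma/2$ and define
$$\sum_jb_jz^j=\prod_{i=0}^{J-1}\frac{z-2^{2s+2i}}{1-2^{2s+2i}},\qquad \tilde w(y)=\sum_jb_j2^{-j}w(2^{-j}y).$$
Then $\int\tilde w=1$ and $\sum_jb_j\Phi(2^jz)=\int E(zy)\tilde w(y)\,dy$. In the binomial expansion of $\tilde w$ at infinity, the terms $y^{-1-2s-2i}$ with $i<J$ cancel. Hence $\int y^\sigma|\tilde w|\,dy<\infty$.

Put $\theta_N(p)=\mathcal R_N[t\mapsto E(tp)]$. Each $t$-derivative of $E(tp)$ is bounded uniformly in $p\ge0$ for $t$ near $1$, so $\mathcal R_N$ passes under the integral. It therefore suffices to prove
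$$|1-\theta_N(p)|\le2(ep/N)^\sigma\qquad(p\ge0).\tag{11}$$

Let $\pi_k=e^{-p}p^k/k!$ and $\pi_{-1}=0$. The coefficient of $z^k$ in $E((1-z)p)$ is $(1+p)\pi_k-p\pi_{k-1}$. Summing over $k\le n$ and using $p\pi_n=(n+1)\pi_{n+1}$, we get
$$1-\theta_N(p)=\frac1N\sum_{n=N}^{2N-1}\sum_{k>n}\pi_k-\frac1N\sum_{n=N}^{2N-1}(n+1)\pi_{n+1}.$$
Both averages lie between $0$ and $2\sum_{k\ge N}\pi_k$. Moreover
$$\sum_{k\ge N}\pi_k\le\min(1,p^N/N!)\le\min\big(1,(ep/N)^N\big)\le(ep/N)^\sigma .$$
This proves (11). ∎

*Proof of Theorem 2(a).* Put $\ell=\min(\log(1/\varepsilon),1/h)$. It suffices to show $\|u\|_W\le C\ell^{-\sigma}$. Since $\|u\|\le1$, we may assume that $\ell$ is large, and so that $h$ is small.

Let $U$ be the extension of $u$. Then $\|U(\cdot,t)\|\le1$ for all $t$. Translate by a lattice vector and rescale by a fixed factor, and apply Theorem 1(a) to a cube inside $\Omega$, with $V=0$, $\alpha=1/2$ and a fixed $r<1/C_0$. This gives a fixed closed box $X\times I\subset\Omega\times(0,1]$ with
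$$\int_I\|U(\cdot,t)\|_X^2\,dt\le Ce^{-c\ell}.$$

The symbol $m(\xi)$ of $\sqrt A$ satisfies $m(\xi)\ge2|\xi|/\pi$ on $Q_{\pi/h}$. By (10),
$$|\Phi(tm(\xi))|\le Ce^{-|\xi|\operatorname{Re}t/\pi}\qquad\text{when }|\operatorname{Im}t|<\operatorname{Re}t .$$
With $\hat u(\xi)=h^d\sum_x u(x)e^{-ix\cdot\xi}$, the formula
$$U(z,t)=(2\pi)^{-d}\int_{Q_{\pi/h}}e^{iz\cdot\xi}\,\Phi(tm(\xi))\,\hat u(\xi)\,d\xi$$
therefore extends $U$ holomorphically to the convex set
$$G=\big\{|\operatorname{Im}z|<\tfrac14\operatorname{Re}t,\ \ |\operatorname{Im}t|<\operatorname{Re}t,\ \ \operatorname{Re}t>\tfrac14\min I\big\}.$$
Since $1/4<1/\pi$, Cauchy–Schwarz gives $|U|\le C$ on $G$, uniformly in $h$.

Apply Lemma 7 to $U/C$, with a small multiple of $\ell$. It gives
$$|U(x,2^jt)|\le Ce^{-c\ell}\qquad(x\in\overline W,\ |t-1|\le\tfrac12,\ 0\le j\le J).$$
By Cauchy's estimates, $u_N(x):=\mathcal R_N[t\mapsto\sum_jb_jU(x,2^jt)]$ satisfies $\|u_N\|_W\le C4^Ne^{-c\ell}$. By Lemma 8 and Plancherel, $\|u-u_N\|\le CN^{-\sigma}$. So
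$$\|u\|_W\le CN^{-\sigma}+C4^Ne^{-c\ell}.$$
Take $N=\lfloor c\ell/2\rfloor$. ∎

## 5. Proof of Theorem 2(b) and (c)

### Part (b)

The range $e^{-c/h}\le\varepsilon\le1/2$ is empty unless $h$ is small. After a lattice translation we may therefore assume $Q_{4\delta}\subset W\setminus\overline\Omega$, with $\delta\in(0,1)$ fixed.

Fix an integer $p\ge\sigma/2$, and fix $\beta\in C_c^\infty((-\frac14,\frac14)^d)$ equal to $1$ on $Q_{1/8}$. Let $n\ge1$ and $k>4p$ be integers such that $\mu=kh$ satisfies $n\mu\le\delta/3$. Put $\beta_\mu=\beta(\cdot/\mu)$, and define $u$ on $\Lambda$ by
$$\hat u(\xi)=\hat\beta_\mu(\xi)\prod_{i=1}^d\sin^{2n}(\mu\xi_i/2).$$

*Norms of $u$.* The function $u$ is a linear combination of translates of $\beta_\mu$ by vectors in $\mu\{-n,\dots,n\}^d$. So it is supported in $Q_\delta$. The squares of the coefficients sum to $\big(16^{-n}\binom{4n}{2n}\big)^d\ge(4n+1)^{-d}$.

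Since $k>4p$, the corresponding translates of $(1+A)^p\beta_\mu$ have disjoint supports. Hence
$$\frac{\|u\|_{H^{2p}}}{\|u\|}=\frac{\|\beta_\mu\|_{H^{2p}}}{\|\beta_\mu\|}\le C\mu^{-2p}.$$
By interpolation,
$$\|u\|_{H^\sigma}\le C\mu^{-\sigma}\|u\|,\qquad \|\beta_\mu\|\le(4n+1)^{d/2}\|u\|.\tag{12}$$

*Smallness of $A^su$.* We estimate $A^su$ on $\{|x_1|>4\delta\}$; the other coordinates are treated identically. Take the Fourier transform in $x_2,\dots,x_d$. The sine factors in those variables have modulus at most $1$. In $x_1$ there remains convolution with the even sequence
$$G_j=\frac{(2/h)^{2s}}{2\pi}\int_0^{2\pi}\big(\sin^2(y/2)+\nu\big)^s\sin^{2n}(ky/2)\,e^{ijy}\,dy ,$$
where $\nu\ge0$ depends on the other frequencies.

The integrand is holomorphic for $0<\operatorname{Re}y<2\pi$, because $\operatorname{Re}\sin(y/2)>0$ there. For $j>nk+1$, move the contour to the rays $y=i\eta$ and $y=2\pi+i\eta$, $\eta>0$. The two contributions cancel where $\sinh^2(\eta/2)\le\nu$. Elsewhere $|\nu-\sinh^2(\eta/2)|\le\sinh^2(\eta/2)$. So
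$$|G_j|\le(2/h)^{2s}\int_0^\infty\sinh^{2s}(\eta/2)\sinh^{2n}(k\eta/2)\,e^{-j\eta}\,d\eta .$$

Now use $\sinh y\le ye^y$ and $\sum_{jh>3\delta}e^{-j\eta}\le\eta^{-1}e^{-(3\delta/h-1)\eta}$, and substitute $\eta=h\lambda$. Since $2h+n\mu\le\delta$,
$$\sum_{|j|h>3\delta}|G_j|\le2\Big(\frac\mu2\Big)^{2n}\int_0^\infty\lambda^{2n+2s-1}e^{-\delta\lambda}d\lambda\le C\Big(\frac{n\mu}\delta\Big)^{2n}\le C9^{-n}.$$
Here we used $\Gamma(2n+2s)\le(2n+1)!\le2(2n)^{2n}$. The bound is uniform in $\nu$. Young's inequality, Plancherel and (12) give
$$\|A^su\|_{\mathbb R^d\setminus Q_{4\delta}}\le C9^{-n}\|\beta_\mu\|\le C_1e^{-n}\|u\|,\tag{13}$$
with $C_1\ge1$.

*Choice of parameters.* Take $n=\lceil\log(C_1/\varepsilon)\rceil$ and $k=\lfloor\delta/(3nh)\rfloor$. If $e^{-c/h}\le\varepsilon\le1/2$ with $c$ small, then $k>4p$ and $\mu\ge\delta/(6n)\ge c'\omega_h(\varepsilon)$. By (12) and (13), the function $u/\|u\|_{H^\sigma}$ has the required properties.

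Finally, suppose that $\varepsilon<e^{-c/h}$ and that $W\setminus\Omega$ has more lattice points than $\Omega$. Counting dimensions as in [FRR, Theorem 2] gives $u\ne0$, supported in $W\setminus\Omega$, with $A^su=0$ on $\Omega$. Since $\|u\|\ge ch^\sigma\|u\|_{H^\sigma}$ and $\omega_h(\varepsilon)\le Ch$, the claim follows. ∎

### Part (c)

Let $u$ be a Schwartz function with continuum Fourier transform $\mathcal Fu$. Its restriction to $\Lambda$ satisfies
$$A^su(x)=(2\pi)^{-d}\int_{\mathbb R^d}m(\xi)^{2s}\mathcal Fu(\xi)e^{ix\cdot\xi}\,d\xi .\tag{14}$$
Here $m(\xi)\le|\xi|$, and $m(\xi)\to|\xi|$ as $h\to0$. So $A^su-(-\Delta)^su\to0$ uniformly, and likewise $(1+A)^\sigma u-(1-\Delta)^\sigma u\to0$. By Riemann sums, the lattice norms in (a) converge to the continuum norms when $W$ and $\Omega$ are cubes, which we may assume. This proves (a) for Schwartz functions.

For general $u$, first mollify. This increases neither the $H^\sigma$ norm nor the data on a smaller cube. Then approximate by Schwartz functions in $H^{\max(\sigma,2)}$.

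For (b), fix $n$ and $\mu=\delta/(3n)$. The function $u$ constructed above is then a fixed element of $C_c^\infty$. Let $h=\mu/k\to0$ in (12) and (13), using Fatou's lemma for (13). ∎

## 6. Proofs of the corollaries

*Proof of Corollary 3.* Normalise $\|u\|_{H^1}=1$ and put $\varepsilon=\|A^su\|_\Omega$. If $\varepsilon>1/2$ there is nothing to prove. Otherwise Theorem 2(a) gives
$$1/F\le Ch+C/\log(1/\varepsilon).$$
If $F\le1/(2Ch)$, it follows that $\varepsilon\ge e^{-2CF}\ge e^{-2CF}\|u\|$. ∎

*Proof of Corollary 4.* We may assume that $h$ is small.

If $v$ is supported in $\mathcal O$, then $|\hat v|\le C\|v\|$. So a fixed small ball of frequencies carries at most half of $\|v\|^2$, and hence $\|v\|\le C\|A^{s/2}v\|$. Thus $u_j$ exists and is unique. By (14), $A^s\psi$ is uniformly bounded. Testing the equation with $v_j=u_j-\psi$ gives $\|v_j\|_{H^s}\le C$.

The difference $w=v_1-v_2$ is supported in $\mathcal O$. Theorem 2(a) with $\sigma=s$ gives $\|w\|\le C\omega_h(\varepsilon)^s$.

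Fix $0\le\zeta\in C_c^\infty(\mathcal O)$ with $\zeta=1$ on $K$. The equations give
$$z:=\zeta\,(q_2-q_1)v_1=\zeta\,(A^s+q_2)w .$$
By the discrete Leibniz rule, interpolation and duality, multiplication by a $W^{1,\infty}$ function is bounded on $H^s$, and multiplication by $\zeta$ is bounded on $H^{-2s}$. Both bounds are uniform in $h$. Hence $\|z\|_{H^s}\le C$ and $\|z\|_{H^{-2s}}\le C\|w\|$, so
$$\|z\|\le\|z\|_{H^{-2s}}^{1/3}\|z\|_{H^s}^{2/3}\le C\omega_h(\varepsilon)^{s/3}.$$

It remains to show $v_1\ge c$ on $K$. On $\overline{\mathcal O}$ we have
$$(-\Delta)^s\psi(x)=-c_{d,s}\int\psi(y)|x-y|^{-d-2s}dy<0 .$$
By (14), for small $h$ we have $A^s\psi\le-c$ on $\mathcal O\cap\Lambda$, and $A^s\zeta$ is uniformly bounded. So for a small fixed $c'>0$,
$$(A^s+q_1)(v_1-c'\zeta)=-A^s\psi-c'(A^s+q_1)\zeta>0\quad\text{on }\mathcal O\cap\Lambda .$$

The function $v=v_1-c'\zeta$ vanishes outside $\mathcal O$. Recall that $A^sv(x)=\sum_{y\neq x}(v(x)-v(y))\mathcal K(x-y)$ with $\mathcal K>0$ [FRR, §2.1]. At a negative minimum of $v$ we would therefore have $(A^s+q_1)v\le0$, a contradiction. Hence $v_1\ge c'\zeta$, and $\|q_1-q_2\|_K\le\|z\|/c'$. ∎
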